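\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\va}{\bm{a}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\hx}{\widehat{\bm{x}}}

\begin{document}

\title{A short proof of one-bit recovery from sub-gaussian measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ai, Lapanowski, Plan and Vershynin proved that a structured signal without large coordinates can be estimated from the signs of sub-gaussian measurements, even after random bit flips. We give a short proof of their theorem. The main step compares the first absolute moment of a measurement at two points on the segment from the signal to a competitor. The only non-elementary tool is Gaussian concentration. The argument needs no symmetry of the measurements, and it replaces the error term $\|\vx\|_\infty^{1/2}$ by the smaller quantity $\|\vx\|_3^3$.
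\end{abstract}

\maketitle

\section{Introduction}

One-bit compressed sensing, which goes back to Boufounos and Baraniuk \cite{BB}, asks for an estimate of a unit vector $\vx\in\R^n$ from the bits
\[
y_i=\sign(\ip{\va_i,\vx}),\qquad i=1,\dots,m,
\]
where the vectors $\va_i$ are known and $\sign(0)=1$. Prior knowledge about $\vx$ is expressed by a set $K$ that contains it. Plan and Vershynin \cite{PV} showed that, for Gaussian $\va_i$, a good estimate is obtained from the program
\begin{equation}\label{program}
\max\sum_{i=1}^m y_i\ip{\va_i,\vx'}\qquad\text{subject to}\qquad \vx'\in K.
\end{equation}

Other distributions require a condition on the signal. For instance, if the entries of $\va_i$ are $\pm1$, then all signals with $x_1>\sum_{j\ge2}|x_j|$ produce the same bits. Ai, Lapanowski, Plan and Vershynin \cite[Theorem 1.1]{ALPV} proved that \eqref{program} still succeeds with independent symmetric sub-gaussian entries, provided $\|\vx\|_\infty$ is small. Goldstein and Wei \cite{GW} later used Stein's method and generic chaining to analyze a related estimator, with a bias term that vanishes for Gaussian entries.

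Both papers show that the vector
\begin{equation}\label{v}
\vv:=\E\sign(\ip{\va,\vx})\,\va,\qquad\text{where }\va:=\va_1,
\end{equation}
is nearly parallel to $\vx$. In \cite{ALPV} this is done by a normal approximation in the direction of $\vv$ itself. One must therefore know beforehand that $\vv$ has no large coordinates. This takes a two-sided estimate of $\|\vv\|_2$ and a coordinatewise estimate of $\vv$. The latter uses the symmetry of the entries and a small ball bound from the uniform Berry--Esseen theorem.

In this paper we make the normal approximation at a point {\em on the segment from $\vx$ to a competitor $\vx'$}. A step of length $\delta$ from $\vx$ gains order $\delta^2$ from the curvature of the Euclidean ball. In any direction, the error of the normal approximation after this step is of order $\|\vx\|_3^3+\delta^3$. For short steps the gain beats the cubic term, and so no preliminary estimate of $\vv$ is needed.

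\subsection{Main Results}

Let $B_2^n$ be the unit Euclidean ball, and let $g$ and $\vg$ be standard Gaussian in $\R$ and $\R^n$. As in \cite{ALPV}, the mean width of $K$ and the sub-gaussian norm of a random variable $a$ are
\[
w(K):=\E\sup_{\vz\in K-K}\ip{\vg,\vz},
\qquad
\kappa:=\sup_{q\ge1}q^{-1/2}(\E|a|^q)^{1/q}.
\]
The measurements follow the model
\begin{equation}\label{model}
y_i=\eps_i\sign(\ip{\va_i,\vx}),\qquad i=1,\dots,m.
\end{equation}
Here the signs $\eps_i$ are independent of each other and of the measurement vectors, and $P(\eps_i=-1)=p<1/2$. The letter $C$ stands for absolute constants.

\begin{theorem}[Recovery under random bit flips]\label{main}
Let $a$ have mean zero, variance one and sub-gaussian norm $\kappa<\infty$, and let the coordinates of $\va_1,\dots,\va_m$ be independent copies of $a$. Let $K\subseteq B_2^n$, let $\vx\in K$ be a fixed unit vector, and let $y_i$ be given by \eqref{model}. For every $\beta>0$, with probability at least $1-e^{-\beta^2}$, every solution $\hx$ of \eqref{program} satisfies
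\begin{equation}\label{bound}
\|\vx-\hx\|_2^2\le C\left(\kappa^3\|\vx\|_3^3+\frac{\kappa\,(w(K)+\beta)}{(1-2p)\sqrt m}\right).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof}.

Since $\|\vx\|_3^3\le\|\vx\|_\infty\le\|\vx\|_\infty^{1/2}$, this contains \cite[Theorem 1.1]{ALPV} once a slip in that statement is corrected. The arXiv text has $2-p$ in place of $1-2p$. The factor enters its proof as the value of $\E\eps_i$, which is $1-2p$. For small flip probabilities, say $p\le1/4$, the bound \eqref{bound} also implies the inequality exactly as printed. Near $p=1/2$ the correction is necessary.\footnote{Take $a=g$, $\vx=n^{-1/2}(1,\dots,1)$, $K=\{\vx,-\vx\}$ and $\beta=2$. Fix $m,n$ so large that the printed bound is less than $4$. It then asserts that $P(\hx=-\vx)\le4e^{-4}$ for all $p<1/2$, whereas this probability tends to $1/2$ as $p\to1/2$.}

For approximately sparse signals one takes $K_{n,s}:=\{\vz\in B_2^n:\|\vz\|_1\le\sqrt s\}$ with $1\le s\le n$. This set satisfies $w(K_{n,s})\le C\sqrt{s\log(2n/s)}$, see \cite{PV}. The choice $\beta^2=2s\log(2n/s)$ gives the following.

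\begin{corollary}[Recovery of a sparse signal]
If $K=K_{n,s}$ in Theorem~\ref{main}, then with probability at least $1-e^{-2s\log(2n/s)}$,
\[
\|\vx-\hx\|_2^2\le C\left(\kappa^3\|\vx\|_3^3+\frac{\kappa}{1-2p}\sqrt{\frac{s\log(2n/s)}{m}}\right).
\]
\end{corollary}

\section{General proof structure}

Following \cite{PV,ALPV}, we split the objective function into its mean and a fluctuation. Since $\E y_i\va_i=(1-2p)\vv$, we have
\[
f_{\vx}(\vz):=\frac1m\sum_{i=1}^m y_i\ip{\va_i,\vz}=(1-2p)\ip{\vv,\vz}+\ip{\vxi,\vz},
\qquad
\vxi:=\frac1m\sum_{i=1}^m(y_i\va_i-\E y_i\va_i).
\]
Put $h(\vu):=\sup_{\vz\in K-K}\ip{\vu,\vz}$. A solution of \eqref{program} satisfies $f_{\vx}(\hx)\ge f_{\vx}(\vx)$, and therefore
\begin{equation}\label{basic}
(1-2p)\ip{\vv,\vx-\hx}\le\ip{\vxi,\hx-\vx}\le h(\vxi).
\end{equation}
The right side is controlled by the following version of \cite[Proposition 2.1]{ALPV}, which we prove in Section~\ref{sec:conc}.

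\begin{proposition}[Concentration]\label{conc}
For every $\beta>0$, with probability at least $1-e^{-\beta^2}$,
\[
h(\vxi)\le\frac{16e\kappa}{\sqrt m}\,(w(K)+3\beta).
\]
\end{proposition}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

It remains to bound the left side of \eqref{basic} from below. Put $\lambda:=\sqrt{2/\pi}$ and $\rho:=\E|a|^3$. By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation}\label{rho}
1\le\rho\le(\E a^2\,\E a^4)^{1/2}\le4\kappa^2.
\end{equation}

\begin{proposition}[Expectation]\label{expect}
For every $\vx'\in B_2^n$,
\[
\ip{\vv,\vx-\vx'}\ge\tfrac18\|\vx-\vx'\|_2^2-520\,\rho^{3/2}\|\vx\|_3^3.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{expect} with $\vx'=\hx$ and inequality \eqref{basic} give
\[
\tfrac18\|\vx-\hx\|_2^2\le520\,\rho^{3/2}\|\vx\|_3^3+\frac{h(\vxi)}{1-2p}.
\]
Now use $\rho^{3/2}\le8\kappa^3$ from \eqref{rho}, and Proposition~\ref{conc}.
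\end{proof}

To prove Proposition~\ref{expect}, consider the norm $N(\vz):=\E|\ip{\va,\vz}|$. The definition \eqref{v} shows at once that
\begin{equation}\label{subgrad}
\ip{\vv,\vx}=N(\vx)\qquad\text{and}\qquad\ip{\vv,\vz}\le N(\vz)\quad\text{for all }\vz\in\R^n.
\end{equation}
Thus $\vv$ is a subgradient of $N$ at $\vx$, and we use nothing else about it. The inequality in \eqref{subgrad} is applied with $\vz=\vv/\|\vv\|_2$ in \cite{ALPV}, as in the earlier $2/\pi$ theorem for Boolean functions \cite{KKMO}. We will instead bound the subgradient by a difference quotient, a classical device of convex analysis.

The values of $N$ are given by a special case of the $L^1$ Berry--Esseen theorem; see \cite{G} for the general result with a better constant. The proof below is Stein's standard argument \cite{S,CGS}. It is short here because the Stein equation for $|s|$ has an explicit solution.

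\begin{lemma}[First absolute moment]\label{moment}
For every $\vz\ne0$,
\[
\bigl|N(\vz)-\lambda\|\vz\|_2\bigr|\le\frac{3\rho}{2}\,\frac{\|\vz\|_3^3}{\|\vz\|_2^2}.
\]
\end{lemma}

\begin{proof}
By homogeneity assume $\|\vz\|_2=1$. Let $F(s):=\sign(s)\,(1-\E e^{-|sg|})$. Its derivative $F'(s)=\E|g|e^{-|sg|}$ is $1$-Lipschitz, because $\E g^2=1$. Moreover,
\begin{equation}\label{stein}
sF(s)-F'(s)=|s|-\lambda\int_0^\infty(|s|+r)\,e^{-|s|r-r^2/2}\,dr=|s|-\lambda.
\end{equation}
Write $S:=\ip{\va,\vz}=\sum_jz_ja_j$ and $S_j:=S-z_ja_j$, so that $S_j$ is independent of $a_j$. Expanding around $S_j$, and using $\E a_j=0$ and $\E a_j^2=1$, we get
\[
\bigl|\E z_ja_jF(S)-z_j^2\E F'(S_j)\bigr|\le\tfrac{\rho}{2}|z_j|^3,
\qquad
z_j^2\bigl|\E F'(S_j)-\E F'(S)\bigr|\le|z_j|^3.
\]
Summing over $j$ gives $|\E[SF(S)-F'(S)]|\le(\rho/2+1)\|\vz\|_3^3\le\frac{3\rho}{2}\|\vz\|_3^3$. By \eqref{stein}, the left side is $|N(\vz)-\lambda|$.
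\end{proof}

\begin{proof}[Proof of Proposition~\ref{expect}]
Let $d:=\|\vx-\vx'\|_2\le2$, and for $0<t\le1/4$ put $\vz:=\vx+t(\vx'-\vx)$. Then
\[
\|\vz\|_2^2=(1-t)\|\vx\|_2^2+t\|\vx'\|_2^2-t(1-t)d^2\le1-\tfrac34td^2.
\]
Together with the triangle inequality, this gives
\[
\tfrac12\le\|\vz\|_2\le1-\tfrac38td^2,
\qquad
\|\vz\|_3^3\le(\|\vx\|_3+td)^3\le4\|\vx\|_3^3+8t^3d^2.
\]
Apply \eqref{subgrad}, and then Lemma~\ref{moment} at $\vx$ and at $\vz$. Since $\lambda\ge2/3$,
\begin{align*}
t\ip{\vv,\vx-\vx'}=\ip{\vv,\vx-\vz}
&\ge N(\vx)-N(\vz)\\
&\ge\lambda(1-\|\vz\|_2)-\tfrac32\rho\|\vx\|_3^3-6\rho\|\vz\|_3^3\\
&\ge\bigl(\tfrac14-48\rho t^2\bigr)\,td^2-26\rho\|\vx\|_3^3.
\end{align*}
Choose $t=1/(20\sqrt\rho)$, so that $48\rho t^2<1/8$, and divide by $t$.
\end{proof}

\subsection{Concentration: Proof of Proposition~\ref{conc}}\label{sec:conc}

As in \cite{ALPV}, we symmetrize and compare with a Gaussian vector. Doing so for all convex functions at once avoids the symmetrization of tail probabilities and the conversions between tails and moments of the supremum. We use Gaussian concentration in the following form \cite[Theorem 5.5]{BLM}: if $H:\R^n\to\R$ is $L$-Lipschitz, then
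\begin{equation}\label{gauss}
\E e^{\beta(H(\vg)-\E H(\vg))}\le e^{\beta^2L^2/2},\qquad\beta>0.
\end{equation}

For integrable random vectors, write $U\preceq V$ if $\E\Phi(U)\le\E\Phi(V)$ for every real-valued convex function $\Phi$, where the expectations may be $+\infty$. This relation passes from independent coordinates to the vectors they form, and from independent summands to their sums. To see this, replace one coordinate or summand at a time, conditioning on the others.

The next lemma is a form of the contraction principle \cite[Lemma 4.6]{LT}. Sharp versions appear in \cite{DP,Z}. A much deeper version for arbitrary sub-gaussian vectors \cite{vH,ST} is not needed here.

\begin{lemma}[Comparison]\label{compare}
We have $a\preceq8e\kappa g$.
\end{lemma}

\begin{proof}
For all $s\ge0$,
\[
P(|a|>e\kappa s)\le e^{1-s^2},
\qquad
P(|g|>s)=\lambda\int_0^\infty e^{-(s+r)^2/2}\,dr\ge\frac{e^{-s^2}}{\sqrt2}.
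\]
The first bound is trivial for $s<1$, and is Markov's inequality for the moment of order $s^2$ otherwise. The second uses $(s+r)^2/2\le s^2+r^2$. As $e\sqrt2<4$, we obtain $P(|a|>s)\le4P(e\kappa|g|>s)$ for all $s\ge0$.

Let $\psi:\R\to\R$ be convex. Since $a$ and $g$ are centered, we may subtract a supporting line at $0$ and assume $\psi\ge\psi(0)=0$. Then $\Psi(s):=\psi(s)+\psi(-s)$ is nondecreasing on $[0,\infty)$, and $8\psi(s)\le\psi(8s)$. Integrating the tail comparison against $d\Psi$ gives
\[
\E\psi(a)\le\E\Psi(|a|)\le4\E\Psi(e\kappa|g|)=8\E\psi(e\kappa g)\le\E\psi(8e\kappa g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conc}]
Lemma~\ref{compare} gives $\va\preceq8e\kappa\vg$. Let $X:=y_1\va$, and let $X'$ be an independent copy of $X$. Since $y_1=\pm1$, the unordered pairs $\{X,-X\}$ and $\{\va,-\va\}$ coincide. Hence, for convex $\Phi$, Jensen's inequality yields
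\begin{align*}
\E\Phi(X-\E X)\le\E\Phi(X-X')&\le\tfrac12\E\bigl[\Phi(2X)+\Phi(-2X)\bigr]\\
&=\tfrac12\E\bigl[\Phi(2\va)+\Phi(-2\va)\bigr]\le\E\Phi(16e\kappa\vg).
\end{align*}
Averaging $m$ independent copies, we find that $\vxi\preceq\sigma\vg$ with $\sigma:=16e\kappa/\sqrt m$.

The function $h$ is convex, positively homogeneous and $2$-Lipschitz, and $\E h(\vg)=w(K)$. In particular $e^{\beta h/\sigma}$ is convex, so \eqref{gauss} gives
\[
\E e^{\beta h(\vxi)/\sigma}\le\E e^{\beta h(\vg)}\le e^{\beta w(K)+2\beta^2}.
\]
By Markov's inequality, $h(\vxi)/\sigma$ exceeds $w(K)+3\beta$ with probability at most $e^{-\beta^2}$.
\end{proof}

\section{Conclusion}

The discontinuity of the sign function is the main obstacle in the original proof. It can be bypassed because $\sign(s)$ is a subgradient of $|s|$: two values of $\E|\ip{\va,\vz}|$ suffice to control the expected objective, and no small ball probability has to be estimated. This part of the argument uses only a third moment. The sub-gaussian hypothesis is needed for the fluctuation alone.

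\end{document}
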